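\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\wh}{\widehat}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\begin{document}

\title{Perfect binary arrays of new sizes in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A perfect binary array with $4u^2$ entries is equivalent to a Hadamard difference set in an abelian group, and the least dimension of the array is the rank of the group.
In the published families the squarefree part of $u$ divides~$6$, and a prime greater than $3$ occurs only in dimension at least four.
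We show that dimension four already allows other squarefree parts.
For every Mersenne prime $p=2^s-1\ge 7$ and every $e\ge 4s-2$, we construct a four-dimensional perfect binary array with $u=2^ep$.
The smallest has size $16\times 64\times 448\times 448$.
The parameter $u$ may also be multiplied by any power of~$3$, and by the square of any squarefree integer prime to $6p$, without raising the dimension.
The construction is explicit. It partitions a group into the supports of complex weighing arrays, and then removes the complex entries at the cost of only two cyclic factors.
The corresponding question in dimensions two and three remains open.
\end{abstract}

\section{Motivation and Overview}
\label{sec:intro}

Perfect binary arrays were introduced by Calabro and Wolf~\cite{calabro} in 1968, for use in signal design.
An $r$-dimensional array of size $n_1\times\dots\times n_r$ with entries $\pm1$ is \emph{perfect} if its periodic autocorrelation is zero at every nonzero shift.
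The basic problem is to find, for each dimension~$r$, the sizes that occur.

All groups in this paper are finite and abelian.
An \emph{array} on a group $G$ is a function $F$ from $G$ to the complex numbers, and its \emph{transform} at a character $\chi$ of $G$ is
\[
\wh F(\chi)=\sum_{g\in G}F(g)\chi(g).
\]
A $\{\pm1\}$-valued array $D$ on $G=\Z_{n_1}\times\dots\times\Z_{n_r}$ is perfect exactly when
\[
|\wh D(\chi)|^2=|G|\quad\mbox{for all characters $\chi$ of $G$}.
\]
If $|G|>1$, this says that $|G|=4u^2$ for a positive integer~$u$, and that the positions of the entries $-1$ form a $(4u^2,2u^2\pm u,u^2\pm u)$ difference set, known as a \emph{Hadamard difference set}~\cite[Chapter~VI]{bjl}.
The least dimension in which $D$ can be displayed is the rank of~$G$.

The known existence results are due to Turyn~\cite{turyn65,turyn84}, Kraemer~\cite{kraemer}, Arasu, Davis, Jedwab and Sehgal~\cite{adjs}, Xia~\cite{xia}, Chen~\cite{chen}, Davis and Jedwab~\cite{unifying}, and others.
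We need them in the following form.

\begin{thm}[see {\cite{chen,unifying}} and {\cite[Chapter~VI, \S12]{bjl}}]
\label{thm:known}
Let $B$ be a direct product, possibly empty, of groups of the form $\Z_{3^b}^2$ and groups of the form $\Z_q^4$ with $q$ an odd prime.
\begin{enumerate}[$(i)$]
\item
If $P$ is an abelian group of order $2^{2d+2}$ and exponent at most $2^{d+2}$, where $d\ge0$, then there is a perfect binary array on $P\times B$.
\item
There are $\{\pm1\}$-valued arrays $a_{00},a_{01},a_{10},a_{11}$ on $B$, each with sum $\sqrt{|B|}$, such that at each nonprincipal character of $B$ one of the four transforms has modulus $2\sqrt{|B|}$ and the other three are zero.
\end{enumerate}
\end{thm}

\noindent
Part $(ii)$ is the $\{\pm1\}$-valued form of a covering extended building set with four blocks, in which the block of exceptional size has been complemented.
When $B$ is trivial, all four arrays equal~$1$.

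The groups in Theorem~\ref{thm:known}~$(i)$ are described as the only abelian groups known to contain a Hadamard difference set as recently as~\cite{kls}.
Schmidt~\cite{schmidt} has constructed examples with a new kind of character value, but they lie in groups already on this list.
In every group on the list, the squarefree part of $u$ divides~$6$.
Two theorems of McFarland point the same way: $u$ cannot be a prime greater than~$3$~\cite{mcfarland89}, and the squarefree part of $u$ must divide $6$ if the difference set is reversible~\cite{mcfarland90}.

The list also has a pattern in the dimension.
A prime greater than $3$ enters only through a factor $\Z_q^4$, so in dimensions two and three the number of entries has the form $2^a3^b$.
In dimension one, a proof that the length is $1$ or~$4$ has been announced in~\cite{openai}.
Dimension four is therefore the first in which any other prime is known to occur.

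\begin{question}
\label{quest:main}
For which dimensions $r$ is there an $r$-dimensional perfect binary array with $4u^2$ entries such that the squarefree part of $u$ does not divide~$6$?
\end{question}

We shall show that $r=4$ is such a dimension.

\begin{thm}[Main Result]
\label{thm:main}
Let $p=2^s-1\ge7$ be prime, and let $B$ be as in Theorem~$\ref{thm:known}$.
Let $k,l,m$ be integers satisfying
\[
2s-2\le k\le l,\qquad l\ge 2s,\qquad k\equiv l\pmod 2,\qquad m\ge\max\big(l,\tfrac{k+l}{2}+1\big).
\]
Then there is a perfect binary array on
\[
\Z_{2^k}\times\Z_{2^l}\times\Z_{2^m}^2\times\Z_p^2\times B.
\]
\end{thm}

Taking $k=2s-2$, $l=2s$ and $B=\Z_{3^b}^2\times\Z_w^4$ gives the following sizes.

\begin{cor}
\label{cor:sizes}
Let $p=2^s-1\ge7$ be prime, let $b\ge0$ and $m\ge2s$, and let $w$ be a squarefree positive integer prime to~$6p$.
Then there is a perfect binary array of size
\[
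2^{2s-2}w\;\times\;2^{2s}w\;\times\;2^m3^bpw\;\times\;2^m3^bpw.
\]
Consequently, for every $e\ge4s-2$, some abelian group of rank four contains a Hadamard difference set with $u=2^e3^bpw^2$.
\end{cor}

We do not answer Question~\ref{quest:main} for $r=2$ or $r=3$, and our method is confined to Mersenne primes.

The closest earlier result is that of Arasu and de Launey~\cite{adl}, who showed that every Mersenne prime divides the number of entries of some two-dimensional perfect array over the fourth roots of unity.
Mersenne primes are convenient because the $p+1$ parallel classes of lines in $\Z_p^2$ can be indexed by a $2$-group.
This gives the array $E$ of Lemma~\ref{lem:E} below, whose transform has modulus $p\sqrt{p+1}$.
Since $p+1$ is not a square when $p\ge7$, no choice of signs can replace the complex entries of~$E$.

Our construction combines $E$ with two other kinds of array.
The first is real. It is built from a line and the complement of a parabola in $\Z_p^2$, and it accounts for the characters that are real on the Sylow $2$-subgroup.
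The second fills in the parabola, and is built from a negacyclic conference matrix~\cite{dgs}.
The arrays are assembled using orthogonal $\{\pm1\}$-valued blocks on a $2$-group of rank two.
Blocks of this type are the building sets of Davis and Jedwab~\cite{unifying}, and also arise from the signature sets of Applebaum et al.~\cite{applebaum}.
The rank stays equal to four because each further step enlarges an existing cyclic factor.

In Section~\ref{sec:weighing}, we introduce weighing arrays and give two ways to combine them.
In Section~\ref{sec:partition}, we partition $\Z_{p+1}^2\times\Z_p^2$ into supports of weighing arrays.
In Section~\ref{sec:proof}, we prove Theorem~\ref{thm:main}.
In Section~\ref{sec:future}, we list some remaining problems.

\section{Weighing Arrays}
\label{sec:weighing}

In this section, we set out the general part of the construction.
Write $\zeta_n=\exp(2\pi\sqrt{-1}/n)$, and let $\mu_n$ be the group generated by~$\zeta_n$.
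The \emph{support} of an array is the set on which it is nonzero.

\begin{defn}
\label{defn:weighing}
A \emph{weighing array of weight $w$ over $\mu_n$} on a group $K$ is an array $F$ on $K$ with values in $\mu_n\cup\{0\}$ that satisfies
\[
|\wh F(\chi)|^2=w\quad\mbox{for all characters $\chi$ of $K$}.
\]
It is \emph{real} if its values lie in $\{0,1,-1\}$.
\end{defn}

By Parseval's identity, the weight is the size of the support.
A perfect binary array is thus a real weighing array whose support is the whole group.

We shall use three elementary facts without comment.
A translate of a weighing array is a weighing array.
A weighing array on a subgroup, extended by zero, is a weighing array on the whole group.
If $F$ and $F'$ are weighing arrays on $K$ and $K'$, then $(g,g')\mapsto F(g)F'(g')$ is a weighing array on $K\times K'$.

\begin{lemma}
\label{lem:galois}
Let $F$ be a weighing array over $\mu_n$, and let $a$ be a positive integer prime to~$n$.
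Then $g\mapsto F(g)^a$ is a weighing array of the same weight.
\end{lemma}

\begin{proof}
The condition in Definition~\ref{defn:weighing} holds exactly when $\sum_gF(g+h)\overline{F(g)}$ equals $w$ for $h=0$ and equals $0$ for $h\ne0$.
Apply to these equations the automorphism $\zeta_n\mapsto\zeta_n^a$ of ${\mathbb Q}(\zeta_n)$, which commutes with complex conjugation.
\end{proof}

Our first way to combine weighing arrays is to separate them by characters of a subgroup, as in McFarland's construction~\cite{mcfarland73}.
The subgroup need not be a direct factor.

\begin{lemma}
\label{lem:modulate}
Let $R$ be a group of exponent dividing~$n$, let $N$ be a subgroup of $R$ of order~$r$, and let $H$ be a group.
Suppose that $F_1,\dots,F_r$ are weighing arrays of weight $w$ over $\mu_n$ on $(R/N)\times H$ with pairwise disjoint supports.
Then the preimage in $R\times H$ of the union of their supports is the support of a weighing array of weight $r^2w$ over~$\mu_n$.
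\end{lemma}

\begin{proof}
Extend the $r$ characters of $N$ to characters $\theta_1,\dots,\theta_r$ of~$R$, and let
\[
F(g,h)=\sum_{j=1}^r\theta_j(g)F_j(g+N,h).
\]
This array has the stated support, and its nonzero values lie in~$\mu_n$.
Let $(\varphi,\psi)$ be a character of $R\times H$.
The transform of the $j$th summand at $(\varphi,\psi)$ is zero unless $\varphi\theta_j$ is principal on~$N$.
That happens for exactly one~$j$, and for this $j$ we have $\wh F(\varphi,\psi)=r\wh{F_j}(\varphi\theta_j,\psi)$.
\end{proof}

Our second way to combine weighing arrays removes complex entries.
For the rest of the paper, fix a group $B$ as in Theorem~\ref{thm:known}.
For $M$ a power of~$2$, let
\[
W_M=\Z_M^2\times B.
\]
Every character of $W_M$ has the form $(x,y,b)\mapsto\zeta_M^{\xi x+\nu y}\psi(b)$, where $\xi,\nu\in\Z_M$ and $\psi$ is a character of~$B$.
We denote it by $(\xi,\nu,\psi)$, and call $(\xi,\nu)\bmod2$ its \emph{type}.

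We need one $\{\pm1\}$-valued block for each nonzero type.
Such blocks come from relative difference sets of the kind studied in~\cite{unifying}, and for trivial $B$ they are supplied by the rank~$2$ signature sets of~\cite[Theorem~3.2]{applebaum}.
We give a direct formula.

\begin{lemma}
\label{lem:blocks}
Let $M\ge4$ be a power of~$2$.
For each of the three nonzero types, there is a $\{\pm1\}$-valued array on $W_M$ whose transform has modulus $2M\sqrt{|B|}$ at every character of that type and is zero at every other character.
\end{lemma}

\begin{proof}
For $(x,y)\in\Z_M^2$, there are unique integers $t_0,\sigma$ with $0\le t_0<M/4$ and $0\le\sigma<4$ such that
\[
x=(2y+1)t,\quad\mbox{where }t=t_0+\sigma M/4.
\]
Let $\varepsilon_0=\varepsilon_1=1$ and $\varepsilon_2=\varepsilon_3=-1$.
Using the arrays of Theorem~\ref{thm:known}~$(ii)$, define
\[
\beta(x,y,b)=\varepsilon_\sigma\,a_{y\bmod2,\;\sigma\bmod2}(b).
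\]
Adding $M/2$ to $x$ negates~$\beta$, and adding $M/2$ to $y$ leaves $\beta$ unchanged.
Therefore $\wh\beta$ is zero at every character not of type $(1,0)$.

Now let $\xi$ be odd and let $\nu=2\nu'$.
Write $y=y_0+2y'$, where $y_0\in\{0,1\}$ and $0\le y'<M/2$. Then
\[
\xi x+\nu y=\xi t+2y_0(\xi t+\nu')+4y'(\xi t+\nu').
\]
For fixed $t$, $y_0$ and~$b$, the value of $\beta$ does not depend on~$y'$.
Summation over $y'$ gives a factor $M/2$ if $M/4$ divides $\xi t+\nu'$, and gives zero otherwise.
This divisibility condition determines~$t_0$.
Write $\xi t_0+\nu'=fM/4$ and $\iota=\zeta_4^{\,\xi}$.
The terms for $\sigma$ and $\sigma+2$ are equal, so
\begin{equation}
\label{eqn:beta}
\wh\beta(\xi,\nu,\psi)=M\zeta_M^{\xi t_0}\sum_{y_0,\sigma\in\{0,1\}}\iota^{\sigma}(-1)^{y_0(f+\sigma)}\,\wh{a_{y_0\sigma}}(\psi).
\end{equation}
If $\psi$ is nonprincipal, the sum in~\eqref{eqn:beta} has a single nonzero term, of modulus $2\sqrt{|B|}$.
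If $\psi$ is principal, the sum equals
\[
\sqrt{|B|}\,\big((1+\iota)+(-1)^f(1-\iota)\big),
\]
which again has modulus $2\sqrt{|B|}$.

This settles type $(1,0)$.
For types $(0,1)$ and $(1,1)$, use $\beta(y,x,b)$ and $\beta(x+y,y,b)$, respectively.
\end{proof}

Translating one of these blocks multiplies its transform by a root of unity.
We use this to represent the complex entries of a weighing array.

\begin{prop}
\label{prop:lift}
Let $M\ge4$ be a power of~$2$, and let $\Sigma_0,\Sigma_1,\Sigma_2,\Sigma_3$ be pairwise disjoint subsets of a group~$K$, each of size~$w$.
Suppose that
\begin{enumerate}[$(i)$]
\item
$\Sigma_0\times W_{M/2}$ is the support of a real weighing array $T$ on $K\times W_{M/2}$,
\item
for $j=1,2,3$, the set $\Sigma_j$ is the support of a weighing array $S_j$ over $\mu_M$ on~$K$.
\end{enumerate}
Then $(\Sigma_0\cup\Sigma_1\cup\Sigma_2\cup\Sigma_3)\times W_M$ is the support of a real weighing array on $K\times W_M$.
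\end{prop}

\begin{proof}
Let $\beta_1,\beta_2,\beta_3$ be the arrays of Lemma~\ref{lem:blocks} for the types $(1,0)$, $(0,1)$, $(1,1)$.
In $W_M$, let $\tau_1=\tau_3=(1,0,0)$ and $\tau_2=(0,1,0)$.
Then $\chi(\tau_j)$ is a primitive $M$th root of unity whenever $\wh{\beta_j}(\chi)\ne0$.
Let $\pi$ be the reduction map from $W_M$ to $W_{M/2}$.
For $g\in K$ and $z\in W_M$, define
\[
D(g,z)=
\begin{cases}
T(g,\pi(z)) & \mbox{if $g\in\Sigma_0$},\\
\beta_j(z-f\tau_j) & \mbox{if $g\in\Sigma_j$ with $j\ge1$, and $S_j(g)=\zeta_M^f$},\\
0 & \mbox{otherwise}.
\end{cases}
\]
This array has values in $\{0,1,-1\}$ and has the stated support.
Let $(\kappa,\chi)$ be a character of $K\times W_M$.

\begin{description}
\item[Case 1: $\chi$ has type $(0,0)$.]
All three $\wh{\beta_j}(\chi)$ are zero, and $\chi=\chi'\circ\pi$ for a character $\chi'$ of $W_{M/2}$.
Hence $\wh D(\kappa,\chi)=4\wh T(\kappa,\chi')$, whose squared modulus is $16w|W_{M/2}|=4w|W_M|$.

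\item[Case 2: $\chi$ has the type belonging to $\beta_j$.]
The part of $D$ over $\Sigma_0$ contributes zero, because $\chi$ is nonprincipal on the kernel of~$\pi$.
Of the other three parts, only the one over $\Sigma_j$ contributes.
Writing $\chi(\tau_j)=\zeta_M^a$ with $a$ odd and positive, we obtain
\[
\wh D(\kappa,\chi)=\wh{\beta_j}(\chi)\sum_{g\in\Sigma_j}S_j(g)^a\kappa(g).
\]
By Lemmas~\ref{lem:galois} and~\ref{lem:blocks}, the squared modulus is $4M^2|B|\,w=4w|W_M|$.
\end{description}
Therefore $D$ is a weighing array.
\end{proof}

\section{A Partition for Mersenne Primes}
\label{sec:partition}

In this section, we construct the weighing arrays to which Section~\ref{sec:weighing} will be applied.
From now on, $p=2^s-1\ge7$ is prime, and
\[
c=p+1=2^s,\qquad H=\F_p^2.
\]
Let $\eta$ be the quadratic character of~$\F_p$, with $\eta(0)=0$.
Since $p\equiv3\pmod4$, the evaluation of the quadratic Gauss sum gives
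\begin{equation}
\label{eqn:gauss}
\sum_{t\in\F_p}\eta(t)\zeta_p^{bt}=\sum_{t\in\F_p}\zeta_p^{bt^2}=\eta(b)\sqrt{-p}\quad\mbox{for nonzero $b\in\F_p$}.
\end{equation}

We begin with the real ingredient.
Define an array on $H$ by
\[
A(x,y)=\eta(y-x^2).
\]
Its support is $H\setminus\Pi$, where $\Pi=\{(x,x^2):x\in\F_p\}$ is a parabola.
By a \emph{vertical line} we mean a set $L=\{x_0\}\times\F_p$, and we identify $L$ with its $\{0,1\}$-valued characteristic function.

\begin{lemma}
\label{lem:AL}
Let $L$ be a vertical line and let $\psi$ be a character of~$H$.
Then one of $\wh A(\psi)$ and $\wh L(\psi)$ has modulus~$p$, and the other is zero.
\end{lemma}

\begin{proof}
Write $\psi(x,y)=\zeta_p^{ax+by}$.
Then $|\wh L(\psi)|$ equals $p$ if $b=0$, and equals $0$ otherwise.
The substitution $y=t+x^2$ gives
\[
\wh A(\psi)=\Big(\sum_t\eta(t)\zeta_p^{bt}\Big)\Big(\sum_x\zeta_p^{ax+bx^2}\Big).
\]
If $b=0$, the first factor is zero.
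If $b\ne0$, then~\eqref{eqn:gauss} and completion of the square show that each factor has modulus~$\sqrt p$.
\end{proof}

Let $g\ne g'$ be elements of a group~$R$, and let $L$ be a vertical line.
The array on $R\times H$ that equals $A$ on $\{g\}\times H$, equals $L$ on $\{g'\}\times H$, and is zero elsewhere will be called a \emph{parabolic array}.
Its transform at $(\varphi,\psi)$ is $\varphi(g)\wh A(\psi)+\varphi(g')\wh L(\psi)$.
By Lemma~\ref{lem:AL}, it is a real weighing array of weight~$p^2$.

The next lemma is a form of the negacyclic conference matrix of Delsarte, Goethals and Seidel~\cite{dgs}.
We derive it from Bose's affine difference set~\cite{bose}.

\begin{lemma}
\label{lem:gamma}
There is a weighing array $\gamma$ of weight $p$ over $\mu_{2c}$ on $\Z_c$ whose support is $\Z_c\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $\omega$ generate $\F_{p^2}^*$, so that $\omega^c$ generates $\F_p^*$ and $\F_{p^2}^*/\F_p^*\cong\Z_c$.
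Since $2c$ divides $p^2-1$, there is a character $\rho$ of $\F_{p^2}^*$ with $\rho(\omega)=\zeta_{2c}$.
It is nonprincipal on $\F_p^*$, because $\rho(\omega^c)=-1$.

Let $\Theta$ be the set of $p$ elements of $\F_{p^2}$ having trace $1$ over~$\F_p$.
It meets every coset of $\F_p^*$ exactly once, except for the coset of elements of trace zero.
Set $\gamma(x\F_p^*)=\rho(x)$ for $x\in\Theta$, and let $\gamma$ be zero on the remaining coset.

For $z\in\F_{p^2}^*$, the equations $\Tr(x)=\Tr(zx)=1$ have $p$ solutions $x$ if $z=1$, no solution if $z\in\F_p^*\setminus\{1\}$, and one solution if $z\notin\F_p$.
Let $\varphi$ be a character of $\F_{p^2}^*$ that is principal on~$\F_p^*$.
Then $\rho\varphi$ is nonprincipal on $\F_p^*$, so
\[
|\wh\gamma(\varphi)|^2=\Big|\sum_{x\in\Theta}(\rho\varphi)(x)\Big|^2=p+\sum_{z\in\F_{p^2}^*\setminus\F_p^*}(\rho\varphi)(z)=p.
\]
Finally, translate $\gamma$ so that its zero entry is at~$0$.
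\end{proof}

The last ingredient uses all $c$ parallel classes of lines in~$H$; compare~\cite{adl}.
Let
\[
Z(i)=\zeta_{2c}^{\,i^2}\quad\mbox{for $i\in\Z_c$}
\]
be Chu's sequence~\cite{chu}, which is well defined because $c$ is even.
Its autocorrelation at the shift $j$ is $Z(j)\sum_i\zeta_c^{ij}$, so $Z$ is a weighing array of weight~$c$.

\begin{lemma}
\label{lem:E}
There is a weighing array $E$ of weight $cp^2$ over $\mu_{2c}$ whose support is all of $\Z_c\times H$.
\end{lemma}

\begin{proof}
Choose pairwise nonproportional nonzero linear forms $\lambda_i$ on~$H$, indexed by $i\in\Z_c$.
Let $\eta^*$ agree with $\eta$ except that $\eta^*(0)=1$, and set
\[
E(i,h)=Z(i)\,\eta^*(\lambda_i(h)).
\]
Let $(\varphi,\psi)$ be a character of $\Z_c\times H$.
If $\psi$ is principal, then $\wh E(\varphi,\psi)=p\wh Z(\varphi)$, since the values of $\eta^*$ sum to~$1$.
Otherwise $\psi$ is principal on the kernel of $\lambda_i$ for exactly one~$i$, and only this $i$ contributes.
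By~\eqref{eqn:gauss},
\[
\wh E(\varphi,\psi)=Z(i)\varphi(i)\,p\,(1\pm\sqrt{-p}).
\]
In both cases the squared modulus is $cp^2$.
\end{proof}

The supports of the three ingredients fit together exactly.

\begin{prop}
\label{prop:partition}
The group $\Z_c^2\times H$ is partitioned by the following sets:
\begin{enumerate}[$(i)$]
\item the supports of $p^2$ parabolic arrays,
\item the supports of $p$ further weighing arrays of weight $p^2$ over $\mu_{2c}$,
\item the subgroup $(\Z_c\times\{0\})\times H$.
\end{enumerate}
\end{prop}

\begin{proof}
Partition $\Z_c^2$ into
\[
X=\{(i,j):i\ne0,\ j\ne0\},\qquad Y=\{(0,j):j\ne0\},\qquad \Z_c\times\{0\}.
\]
There are $|X|=p^2$ sets $\{g\}\times(H\setminus\Pi)$ with $g\in X$.
There are also $p|Y|=p^2$ sets $\{g'\}\times L$ with $g'\in Y$ and $L$ a vertical line.
Any matching of the first family with the second gives $p^2$ parabolic arrays, whose supports partition
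\[
\big(X\times(H\setminus\Pi)\big)\cup(Y\times H).
\]
Outside the subgroup in~$(iii)$, only $X\times\Pi$ remains.
For each of the $p$ points $h\in\Pi$, take the array whose value at $((i,j),h)$ is $\gamma(i)\gamma(j)$ and which is zero off $\Z_c^2\times\{h\}$.
By Lemma~\ref{lem:gamma}, this is a weighing array of weight $p^2$ with support $X\times\{h\}$.
\end{proof}

\section{Proof of Main Result}
\label{sec:proof}

In this section, we apply Proposition~\ref{prop:lift} to a group $K=R\times H$, where $R$ is a $2$-group of rank two.
Its hypothesis~$(ii)$ will follow from Lemma~\ref{lem:modulate}.
For hypothesis~$(i)$ we use parabolic arrays alone.
Each of their two parts lies over a single coset in~$R$, which allows them to be subdivided repeatedly.

\begin{lemma}
\label{lem:real}
Let $N$ be a subgroup of order $r$ of a $2$-group~$R$, and let $M\ge2r$ be a power of~$2$.
Let $\Sigma\subseteq R\times H$ be a disjoint union of $r$ sets of the form $(g+N)\times(H\setminus\Pi)$ and $r$ sets of the form $(g'+N)\times L$, where $g,g'\in R$ and each $L$ is a vertical line.
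Then $\Sigma\times W_M$ is the support of a real weighing array on $R\times H\times W_M$.
\end{lemma}

\begin{proof}
The proof is by induction on~$r$.
If $r=1$, then $\Sigma$ is the support of a parabolic array.
Since $M\ge2$, Theorem~\ref{thm:known}~$(i)$ gives a perfect binary array on~$W_M$, and we take the product of the two arrays.

Let $r\ge2$, so that $M\ge4$.
Choose a subgroup $N'$ of index $2$ in~$N$, and split each coset of $N$ into two cosets of~$N'$.
This expresses $\Sigma$ as a disjoint union of $2r$ sets of each of the two forms, with $N'$ in place of~$N$.
Distribute these among $\Sigma_0,\Sigma_1,\Sigma_2,\Sigma_3$, so that each $\Sigma_i$ receives $r/2=|N'|$ sets of each form.
Then each $\Sigma_i$ has size $(r/2)^2p^2$.

By the inductive hypothesis, $\Sigma_0\times W_{M/2}$ is the support of a real weighing array.

Fix $i\in\{1,2,3\}$.
Let the sets making up $\Sigma_i$ be $(g_j+N')\times(H\setminus\Pi)$ and $(g'_j+N')\times L_j$ for $1\le j\le r/2$, and let $\theta_1,\dots,\theta_{r/2}$ be the characters of~$N'$.
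Define an array $S$ with support $\Sigma_i$ by setting, for $n\in N'$,
\begin{align*}
S(g_j+n,h)&=\theta_j(n)A(h) &&\mbox{for $h\in H\setminus\Pi$},\\
S(g'_j+n,h)&=\theta_j(n) &&\mbox{for $h\in L_j$}.
\end{align*}
Its nonzero values lie in~$\mu_M$.
For a character $(\varphi,\psi)$ of $R\times H$, there is exactly one $j$ for which $\varphi\theta_j$ is principal on~$N'$, and
\[
\wh S(\varphi,\psi)=\tfrac r2\big(\varphi(g_j)\wh A(\psi)+\varphi(g'_j)\wh{L_j}(\psi)\big).
\]
By Lemma~\ref{lem:AL} this has modulus $rp/2$, so $S$ is a weighing array.

Proposition~\ref{prop:lift} now completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let
\[
R=\Z_{2^k}\times\Z_{2^l},\qquad M=2^m,\qquad t=2^{(k+l)/2+1},
\]
so that $|R|=t^2/4$.
By hypothesis, $M\ge t$ and $M\ge2^l\ge c^2\ge2c$, and the exponent of $R$ divides~$M$.

We first choose two quotients of~$R$.
The hypotheses give $s\le k$ and $s\le l-s$.
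Since $k+l\ge4s-2$, they also give
\[
2s\le\tfrac{k+l}{2}+1\le k+l-s.
\]
There are therefore integers $i,j$ with $s\le i\le k$, $s\le j\le l-s$ and $2^{i+j}=t$.
Consider the reduction maps
\[
R\;\longrightarrow\;C'=\Z_{2^i}\times\Z_{2^{j+s}}\;\longrightarrow\;C=\Z_{2^i}\times\Z_{2^j}.
\]
Their kernels have orders $t/(4c)$ and~$c$, respectively.
The kernel $N$ of their composite has order $t/4$.

The group $C$ has a subgroup $\Z_c^2$ of index $d=t/c^2$.
Apply Proposition~\ref{prop:partition} on each of its cosets.
This partitions $C\times H$ into the supports of $dp^2$ parabolic arrays, the supports of $dp$ further weighing arrays of weight~$p^2$, and $d$ cosets of $(\Z_c\times\{0\})\times H$.

Set aside $t/4=dc^2/4$ of the parabolic arrays, which is possible because $c/2\le p$.
Let $\Sigma_0$ be the preimage in $R\times H$ of the union of their supports, so that $|\Sigma_0|=t^2p^2/16$.
Since $M/2\ge t/2=2|N|$, Lemma~\ref{lem:real} shows that $\Sigma_0\times W_{M/2}$ is the support of a real weighing array.

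The number of arrays of weight $p^2$ not set aside is
\[
dp^2+dp-\tfrac14dc^2=dc\big(\tfrac34c-1\big).
\]
Divide them into batches of~$c$, and apply Lemma~\ref{lem:modulate} to each batch using the map $C'\to C$.
This gives $d(\tfrac34c-1)$ weighing arrays of weight $c^2p^2$ over $\mu_M$ on $C'\times H$.

The preimage in $C'\times H$ of the subgroup $(\Z_c\times\{0\})\times H$ is isomorphic to $\Z_c\times\Z_c\times H$.
By Lemma~\ref{lem:E}, it is the support of the weighing array
\[
(x,y,h)\mapsto E(x,h)Z(y),
\]
which also has weight $c^2p^2$.
Translates of this array account for all $d$ cosets.

We now have $\tfrac34dc=3t/(4c)$ weighing arrays of weight $c^2p^2$ over $\mu_M$ on $C'\times H$, with pairwise disjoint supports.
Divide them into three batches of $t/(4c)$, and apply Lemma~\ref{lem:modulate} to each batch using the map $R\to C'$.
This gives three weighing arrays over $\mu_M$ on $R\times H$, each of weight
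\[
\big(\tfrac{t}{4c}\big)^2c^2p^2=\tfrac{1}{16}t^2p^2=|\Sigma_0|.
\]
Their supports $\Sigma_1,\Sigma_2,\Sigma_3$, together with $\Sigma_0$, partition $R\times H$.

By Proposition~\ref{prop:lift}, there is a real weighing array whose support is all of $R\times H\times W_M$.
This is the required perfect binary array.
\end{proof}

We illustrate the counting in the smallest case.

\begin{example}
\label{ex:seven}
Let $p=7$ and $(k,l,m)=(4,6,6)$, and let $B$ be trivial.
Then $c=8$, $t=64$, $d=1$, and
\[
R=\Z_{16}\times\Z_{64},\qquad C'=\Z_8\times\Z_{64},\qquad C=\Z_8^2.
\]
Proposition~$\ref{prop:partition}$ supplies $49$ parabolic arrays and $7$ further arrays of weight~$49$.
We set aside $16$ parabolic arrays, and apply Lemma~$\ref{lem:real}$ to them with $r=16$ and the group~$W_{32}$.

The other $40$ arrays form five batches of eight.
These batches and the array $E(x,h)Z(y)$ give six weighing arrays of weight $64\cdot49$ on $C'\times\Z_7^2$.
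Combining them in pairs gives three weighing arrays of weight $256\cdot49$ on $R\times\Z_7^2$.

Proposition~$\ref{prop:lift}$ then yields a perfect binary array on
\[
\Z_{16}\times\Z_{64}\times\Z_{64}^2\times\Z_7^2\;\cong\;\Z_{16}\times\Z_{64}\times\Z_{448}\times\Z_{448},
\]
and hence a Hadamard difference set with $u=2^{10}\cdot7=7168$.
\end{example}

\section{Future Directions}
\label{sec:future}

Theorem~\ref{thm:main} answers Question~\ref{quest:main} affirmatively in dimension four.
Two of the four cyclic factors carry the product $\gamma(i)\gamma(j)$ in Proposition~\ref{prop:partition}, and the other two carry the blocks of Lemma~\ref{lem:blocks}.
The following problems remain.

\begin{enumerate}[D1.]
\item
Decide whether one cyclic factor can serve both purposes.
This would give a three-dimensional perfect binary array whose number of entries is divisible by~$7$.

\item
Decide whether the number of entries of a two-dimensional perfect binary array must have the form $2^a3^b$.

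\item
Determine which primes can divide $u$ exactly once when the dimension is four.
The first prime not covered here or by Theorem~\ref{thm:known} is~$5$.

\item
Determine the abelian $2$-groups $P$ of rank four for which $P\times\Z_7^2$ contains a Hadamard difference set.
Example~\ref{ex:seven} has $|P|=2^{22}$, which we have not tried to minimize.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{applebaum}
T.~Applebaum, J.~Clikeman, J.~A.~Davis, J.~F.~Dillon, J.~Jedwab, T.~Rabbani, K.~Smith and W.~Yolland,
Constructions of difference sets in nonabelian 2-groups,
arXiv:2004.01214.

\bibitem{adjs}
K.~T.~Arasu, J.~A.~Davis, J.~Jedwab and S.~K.~Sehgal,
New constructions of Menon difference sets,
\emph{J. Combin. Theory Ser. A} \textbf{64} (1993), 329--336.

\bibitem{adl}
K.~T.~Arasu and W.~de Launey,
Two-dimensional perfect quaternary arrays,
\emph{IEEE Trans. Inform. Theory} \textbf{47} (2001), 1482--1493.

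\bibitem{bjl}
T.~Beth, D.~Jungnickel and H.~Lenz,
\emph{Design Theory}, 2nd edition,
Cambridge University Press, 1999.

\bibitem{bose}
R.~C.~Bose,
An affine analogue of Singer's theorem,
\emph{J. Indian Math. Soc.} \textbf{6} (1942), 1--15.

\bibitem{calabro}
D.~Calabro and J.~K.~Wolf,
On the synthesis of two-dimensional arrays with desirable correlation properties,
\emph{Information and Control} \textbf{11} (1968), 537--560.

\bibitem{chen}
Y.~Q.~Chen,
On the existence of abelian Hadamard difference sets and a new family of difference sets,
\emph{Finite Fields Appl.} \textbf{3} (1997), 234--256.

\bibitem{chu}
D.~C.~Chu,
Polyphase codes with good periodic correlation properties,
\emph{IEEE Trans. Inform. Theory} \textbf{18} (1972), 531--532.

\bibitem{unifying}
J.~A.~Davis and J.~Jedwab,
A unifying construction for difference sets,
\emph{J. Combin. Theory Ser. A} \textbf{80} (1997), 13--78.

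\bibitem{dgs}
P.~Delsarte, J.-M.~Goethals and J.~J.~Seidel,
Orthogonal matrices with zero diagonal.~II,
\emph{Canad. J. Math.} \textbf{23} (1971), 816--832.

\bibitem{kraemer}
R.~G.~Kraemer,
Proof of a conjecture on Hadamard 2-groups,
\emph{J. Combin. Theory Ser. A} \textbf{63} (1993), 1--10.

\bibitem{kls}
D.~L.~Kreher, S.~Li and D.~R.~Stinson,
The theory of $(\lambda,\mu)$-fold factorizations of groups,
arXiv:2610.15826.

\bibitem{mcfarland73}
R.~L.~McFarland,
A family of difference sets in non-cyclic groups,
\emph{J. Combin. Theory Ser. A} \textbf{15} (1973), 1--10.

\bibitem{mcfarland89}
R.~L.~McFarland,
Difference sets in abelian groups of order $4p^2$,
\emph{Mitt. Math. Sem. Giessen} \textbf{192} (1989), 1--70.

\bibitem{mcfarland90}
R.~L.~McFarland,
Sub-difference sets of Hadamard difference sets,
\emph{J. Combin. Theory Ser. A} \textbf{54} (1990), 112--122.

\bibitem{openai}
OpenAI,
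The circulant Hadamard conjecture,
preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{schmidt}
B.~Schmidt,
A family of Gauss type Hadamard difference sets,
arXiv:2609.07088.

\bibitem{turyn65}
R.~J.~Turyn,
Character sums and difference sets,
\emph{Pacific J. Math.} \textbf{15} (1965), 319--346.

\bibitem{turyn84}
R.~J.~Turyn,
A special class of Williamson matrices and difference sets,
\emph{J. Combin. Theory Ser. A} \textbf{36} (1984), 111--115.

\bibitem{xia}
M.-Y.~Xia,
Some infinite classes of special Williamson matrices and difference sets,
\emph{J. Combin. Theory Ser. A} \textbf{61} (1992), 230--242.

\end{thebibliography}

\end{document}
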